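\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\HFp}{\mathit{HF}^{+}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{L-spaces, finite quotients, and flat graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any $N$, every closed orientable three-manifold can be turned into a hyperbolic L-space by inserting $N$th powers of Dehn twists into a Heegaard splitting. Hence being an L-space places no restriction on finite quotients of bounded order, on triple cup products modulo $N$, or on the absolute values of quantum invariants at a fixed level.
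\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $Y$ is called an L-space when $\dim\HFhat(Y)=|H_1(Y;\bZ)|$.\footnote{Floer homology is taken over $\bF=\bZ/2\bZ$. Three-manifolds are compact, connected and oriented.} Such a manifold carries no coorientable taut foliation \cite{OS04,Bow,KR}. The L-space conjecture \cite{BGW,Juh} predicts the converse for irreducible $Y$, and also predicts that L-spaces are recognized by the non-orderability of their fundamental groups. For graph manifolds this is a theorem of Hanselman, J.~Rasmussen, S.~Rasmussen and Watson \cite{HRRW}, building on work of Boyer and Clay \cite{BC}.

How special must an L-space be? Among integer homology spheres the expected answer is extreme: Ozsv\'ath and Szab\'o conjecture that the only irreducible examples are $S^3$ and the Poincar\'e sphere \cite{OS06}. The most familiar rational examples are also special, being graph manifolds or branched double covers of links \cite{OS05b}. The first asymmetric hyperbolic ones were found by computer \cite{DHL}.

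We do not settle either conjecture here. We show instead that, at any finite level, an L-space can imitate an arbitrary three-manifold.

An \emph{$N$-twist} is a Dehn surgery on a knot along a slope $\mu\pm N\lambda$, where $\mu$ is the meridian and $\lambda$ is any longitude. Two manifolds are \emph{$N$-congruent} if they are related by finitely many $N$-twists. Congruence was introduced by Lackenby \cite{Lac} and developed by Gilmer \cite{Gil}.

\begin{theorem}\label{thm:main}
Let $Y$ be a closed three-manifold of Heegaard genus at most $g$, where $g\ge2$, and let $N\ge1$. Then $Y$ is $N$-congruent to infinitely many hyperbolic L-spaces of Heegaard genus $g$.
\end{theorem}

No assumption is made on the homology of $Y$. For a group $\pi$, write $\pi/\pi^d$ for its quotient by all $d$th powers.

\begin{theorem}\label{thm:finite}
Given a closed three-manifold $Y$, an integer $d\ge1$ and finitely many modular tensor categories over $\mathbb{C}$, there is a hyperbolic L-space $Y'$ such that:
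\begin{itemize}
\item[(i)] $\pi_1(Y)/\pi_1(Y)^d\cong\pi_1(Y')/\pi_1(Y')^d$;
\item[(ii)] for each finite group $G$ of exponent dividing $d$, homomorphisms to $G$ that correspond under \textup{(i)} send $[Y]$ and $[Y']$ to the same class in $H_3(G;\bZ)$;
\item[(iii)] for each of the given categories, the Reshetikhin--Turaev invariants of $Y$ and $Y'$ agree up to a root of unity.
\end{itemize}
\end{theorem}

For example, consider a finite list of conditions, each saying that a given finite group is, or is not, a quotient of the fundamental group. Sawin and Wood study which such lists can be satisfied by a closed three-manifold \cite{SW}. By Theorem~\ref{thm:finite}, any list that can be satisfied is satisfied by a hyperbolic L-space. In particular, no satisfiable list forces a coorientable taut foliation.

\begin{corollary}\label{cor:cup}
For a prime $p$, every alternating trilinear form on $(\bZ/p\bZ)^k$ is the triple cup product on $H^1(Y';\bZ/p\bZ)$ for some hyperbolic L-space $Y'$.
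\end{corollary}

\begin{proof}
Lift the form to $\bZ^k$. By Sullivan \cite{Sul}, the lift is the triple cup product of a closed manifold $Y$ with $H_1(Y;\bZ)=\bZ^k$. Apply Theorem~\ref{thm:finite} with $d=p$. Three classes in $H^1(Y;\bZ/p\bZ)$ define a homomorphism to $G=(\bZ/p\bZ)^3$, and their product is determined by the image of $[Y]$ in $H_3(G;\bZ)$.
\end{proof}

For odd $p$, this form vanishes on every branched double cover of $S^3$, since the covering involution preserves orientation and acts by $-1$ on $H^1$. So branched double covers alone cannot give Theorem~\ref{thm:main}.

Our examples come from a single monoid in each genus. Let $S^3=V\cup_\Sigma W$ be the standard Heegaard splitting of genus $g$, and put $Y_f=V\cup_fW$ for $f\in\Mod(\Sigma)$. Let
\[
a_1,\dots,a_g,\qquad b_1,\dots,b_g,\qquad c_1,\dots,c_{g-1}
\]
be Lickorish's curves on $\Sigma$. The $a_i$ and $c_i$ bound disks in $V$, and the $b_i$ bound disks in $W$; a precise model is given in Section~\ref{sec:main}. The corresponding right-handed Dehn twists $A_i$, $B_i$, $C_i$ generate $\Mod(\Sigma)$ \cite{Lic64}. Let $\sP_g$ be the monoid generated by the $A_i$, the $C_i$ and the $B_i^{-1}$. These are the signs in Penner's construction of pseudo-Anosov maps \cite{Pen}.

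\begin{theorem}\label{thm:monoid}
For every $f\in\sP_g$, the manifold $Y_f$ is an L-space.
\end{theorem}

The proof goes through spatial graphs. A finite graph $\Gamma\subset S^3$ is \emph{flat} if each of its cycles bounds a disk whose interior misses $\Gamma$. By Robertson, Seymour and Thomas, an abstract graph has a flat embedding exactly when it has a linkless one \cite{RST}. For connected $\Gamma$, form $Y(\Gamma)$ by cutting the double of the exterior of $\Gamma$ along the doubling surface and regluing with a right-handed Dehn twist about the meridian of every edge.

\begin{theorem}\label{thm:flat}
If $\Gamma$ is connected and flat, then $Y(\Gamma)$ is an L-space, and $|H_1(Y(\Gamma);\bZ)|$ is the number of spanning trees of $\Gamma$.
\end{theorem}

For planar $\Gamma$, this is Ozsv\'ath and Szab\'o's theorem on branched double covers of alternating links \cite{OS05b}. For cones over planar graphs, it follows from Agol's theorem on augmented chainmail links \cite{Ago}, which is the closest earlier work.

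The graphs used for Theorem~\ref{thm:monoid} are subgraphs of such cones, so that theorem can be viewed as a translation of Agol's into the mapping class group. We give a direct proof. Polyak has observed that chainmail surgeries with unrestricted signs produce all closed three-manifolds \cite{Pol}. Our use of twisted coefficients to isolate spanning trees follows an idea from \cite{BL}.

\section{Notions of congruence}

We first record how congruences arise and what they preserve. Suppose $f=t_n\cdots t_1$, where $t_j$ is the $k_j$th power of the right-handed twist about a curve $\gamma_j\subset\Sigma$. Place $\gamma_1,\dots,\gamma_n$ on successive levels of a collar of $\Sigma$ in $S^3$, starting from $V$. Then $Y_f$ is obtained by surgery on this link \cite{Lic62}. The slope on $\gamma_j$ is $\mu+\epsilon k_j\lambda$, where $\lambda$ is the surface framing and $\epsilon=\pm1$ is a fixed sign depending only on conventions.

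In particular, inserting the $\pm N$th power of a twist anywhere in a word changes $Y_f$ by an $N$-twist. The next proposition belongs to the circle of ideas in \cite{Lac,Gil}.

\begin{proposition}\label{prop:invariants}
Suppose that $N$ is divisible by $d^2$ and by the order of the ribbon twist in each of the given modular categories. Then any two $N$-congruent closed manifolds $Y$ and $Y'$ satisfy conclusions \textup{(i)--(iii)} of Theorem~\ref{thm:finite}.
\end{proposition}

The ribbon twists have finite order by Vafa's theorem \cite{Vaf}, so such an $N$ exists.

\begin{proof}
It is enough to treat one $N$-twist. Write $Y=Z\cup R$ and $Y'=Z\cup R'$, where the solid tori $R$ and $R'$ have meridians $\mu$ and $\mu\lambda^{\pm N}$. These elements are equal in $\pi_1(Z)/\pi_1(Z)^d$, which proves (i).

Corresponding homomorphisms to $G$ are induced by maps $Y\to BG$ and $Y'\to BG$ that agree on $Z$. The difference of the two fundamental classes is therefore the image of the fundamental class of the lens space $R\cup(-R')$.

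This lens space has fundamental group $\bZ/N\bZ$. Its map to $BG$ factors up to homotopy through $B(\bZ/N\bZ)\to B(\bZ/k\bZ)$, where $\bZ/k\bZ$ is the image of $\bZ/N\bZ$ in $G$. The induced map
\[
H_3(\bZ/N\bZ;\bZ)\longrightarrow H_3(\bZ/k\bZ;\bZ)\cong\bZ/k\bZ
\]
takes a generator to $N/k$ times a generator. Since $k$ divides $d$ and $d^2$ divides $N$, this map is zero. This proves (ii).

Finally, the gluing maps of $R$ and $R'$ differ by the $\pm N$th power of the twist about $\lambda$. In the field theory of a modular category, this twist acts on the state space of the torus by a conjugate of the diagonal matrix of ribbon twists, up to the anomaly \cite{Tur}. The anomaly is also a root of unity \cite{Vaf}. So the $N$th power acts as a root of unity times the identity, and (iii) follows.
\end{proof}

Thus Theorem~\ref{thm:finite} is a consequence of Theorem~\ref{thm:main}.

\section{Doubling and filling}\label{sec:flat}

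Let $\Gamma\subset S^3$ be a connected piecewise linear graph with edge set $E$. Decompose a regular neighborhood of $\Gamma$ into balls $H_v$, one for each vertex, and $1$-handles $H_e$, one for each edge. For $S\subset E$, let $\Gamma_S$ be the subgraph consisting of all the vertices and the edges in $S$. Write $X_S$ for its exterior and $DX_S$ for the double of $X_S$.

The handle $H_e$ meets $\partial X_E$ in an annulus $F_e$. Glue $X_E$ to its mirror image along the complement of these annuli in $\partial X_E$, and call the result $M$. It has one boundary torus $F_e\cup\overline{F}_e$ for each edge.

On this torus, let $m_e$ be the core of $F_e$, and let $\ell_e$ be the double of a spanning arc of $F_e$. Orient them so that $m_e\cdot\ell_e=1$ in $\partial M$. The reflection $r$ exchanging the two halves of $M$ reverses orientation, and
\[
r_*m_e=m_e,\qquad r_*\ell_e=-\ell_e.
\]

A \emph{state} $s$ assigns to each edge $e$ one of the three slopes $m_e$, $\ell_e$, $m_e+\ell_e$. Let $M(s)$ be the corresponding Dehn filling. Put $h(s)=|H_1(M(s);\bZ)|$, with the convention that $h(s)=0$ if this group is infinite. For $S\subset E$, the \emph{corner state} $s_S$ assigns $\ell_e$ to the edges in $S$ and $m_e$ to the others.

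Filling along $\ell_e$ has the effect of folding $F_e$ onto $\overline F_e$. Filling along $m_e$ attaches the solid torus $H_e\cup\overline H_e$. Hence
\begin{equation}\label{eq:corner}
M(s_S)\cong DX_S.
\end{equation}
Filling along $m_e+\ell_e$ instead of $\ell_e$ inserts a twist about $m_e$, of the same handedness for every $e$. So the state that assigns $m_e+\ell_e$ to every edge gives $Y(\Gamma)$, up to orientation.

\begin{proposition}\label{prop:corner}
Suppose that $\Gamma$ is flat. If $\Gamma_S$ is a spanning tree, then $M(s_S)\cong S^3$. Otherwise $M(s_S)$ contains a non-separating sphere.
\end{proposition}

\begin{proof}
We use \eqref{eq:corner}. If $\Gamma_S$ is a forest with $k$ components, then $X_S$ is $S^3$ with $k$ balls removed. Its double is $S^3$ when $k=1$. When $k>1$, each boundary sphere of $X_S$ is non-separating in the double.

Otherwise $\Gamma_S$ contains a cycle, which bounds a disk with interior disjoint from $\Gamma_S$. Removing a collar from this disk gives a properly embedded disk in $X_S$. Its boundary crosses the meridian of any edge of the cycle exactly once. The doubled disk is then a sphere meeting a closed curve transversely in one point.
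\end{proof}

\begin{proposition}\label{prop:additive}
Suppose that $s(e)=m_e+\ell_e$. Let $s'$ and $s''$ be the states obtained by changing this one slope to $m_e$ and to $\ell_e$. Then $h(s)=h(s')+h(s'')$.
\end{proposition}

\begin{proof}
Fix a spanning tree $T$. Then $M$ is the exterior of a link $\bigcup_e K_e$ in $DX_T=S^3$, whose components are of two types.
\begin{itemize}
\item For $e\in T$, the component $K_e$ lies in $\partial X_T$ and has meridian $\ell_e$. The reflection of $DX_T$ fixes it pointwise.
\item For $e\notin T$, the component $K_e$ is the double of the core of $H_e$ and has meridian $m_e$. The reflection takes it to itself with reversed orientation.
\end{itemize}
A reflection negates linking numbers. Therefore two components of the same type have linking number zero.

The Seifert longitude of $K_e$ is an $r$-invariant slope different from the meridian. It is therefore $m_e$ for $e\in T$, and $\ell_e$ for $e\notin T$. The two types interchange the roles of $m_e$ and $\ell_e$, while $m_e\cdot\ell_e=1$ for both. Consequently there is a sign $\varepsilon$, independent of $e$, such that the surgery coefficient of $m_e+\ell_e$ is
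\begin{equation}\label{eq:signs}
\varepsilon\quad\text{if }e\notin T,\qquad\qquad-\varepsilon\quad\text{if }e\in T.
\end{equation}

Given any state, delete the components that are filled along their meridians. The remaining components have framing $0$ or the framing in \eqref{eq:signs}, and their linking matrix presents the first homology of the filling. Multiply each row by the sign attached to its edge in \eqref{eq:signs}. The resulting matrix is $D+J$, where $D$ is diagonal with entries $D_e\in\{0,1\}$ and $J$ is skew-symmetric. Its determinant is
\[
\det(D+J)=\sum_I\Bigl(\prod_{e\notin I}D_e\Bigr)\det J_I,
\]
where $J_I$ runs over the principal submatrices of $J$, including the empty one.

A real skew-symmetric matrix has non-negative determinant. So this sum is non-negative, and it equals $h$ with no absolute value needed. For the edge $e$ in the statement we have $D_e=1$. The terms with $e\in I$ add up to the determinant with $K_e$ framed by $0$. The other terms add up to the determinant with $K_e$ deleted. These two numbers are $h(s')$ and $h(s'')$ in some order.
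\end{proof}

{\bf Twisted coefficients.}
Let $\Lambda$ be the universal Novikov field over $\bF$. An oriented closed curve $\eta$ in a closed manifold $Y$ determines a $\Lambda[U]$-module $\HFp(Y;\Lambda_\eta)$, the Floer homology twisted by the Poincar\'e dual of $\eta$. We use the following facts from \cite{AP}; see also \cite{Ni} for the second.
\begin{itemize}
\item[(F1)] If $b_1(Y)=0$, then $\HFp(Y;\Lambda_\eta)\cong\HFp(Y)\otimes_\bF\Lambda$.
\item[(F2)] If $Y$ contains an embedded sphere having non-zero algebraic intersection with $\eta$, then $\HFp(Y;\Lambda_\eta)=0$.
\item[(F3)] Let $\eta$ lie in a manifold with torus boundary, and take three slopes at pairwise distance one. The twisted groups of the three fillings fit into an exact triangle of $\Lambda[U]$-modules.
\end{itemize}
We also use two facts about untwisted Floer homology.
\begin{itemize}
\item[(F4)] A rational homology sphere is an L-space if and only if $U$ acts surjectively on $\HFp$.
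\item[(F5)] Let $Y,Y',Y''$ be fillings as in (F3). If $Y'$ and $Y''$ are L-spaces and $|H_1(Y)|=|H_1(Y')|+|H_1(Y'')|$, then $Y$ is an L-space.
\end{itemize}
Here (F4) follows from the exact sequence relating $\HFhat$ and $\HFp$, and (F5) is \cite[Proposition 2.1]{OS05a}.

\begin{proposition}\label{prop:states}
If $\Gamma$ is flat and $s$ is a state with $h(s)>0$, then $M(s)$ is an L-space.
\end{proposition}

\begin{proof}
For each $S$ that is not a spanning tree, choose a non-separating sphere in $M(s_S)$, using Proposition~\ref{prop:corner}. The map $H_1(M;\bZ)\to H_1(M(s_S);\bZ)$ is onto. So intersection with this sphere defines a non-zero homomorphism $H_1(M;\bZ)\to\bZ$. The kernels of these finitely many homomorphisms do not cover $H_1(M;\bZ)$. Choose a closed curve $\eta\subset M$ whose class lies outside all of them.

We prove the following two assertions together, by induction on the number of edges with $s(e)=m_e+\ell_e$:
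\begin{itemize}
\item[(a)] if $h(s)=0$, then $\HFp(M(s);\Lambda_\eta)=0$;
\item[(b)] if $h(s)>0$, then $M(s)$ is an L-space.
\end{itemize}
For corner states they follow from Proposition~\ref{prop:corner} and (F2). For any other state, form $s'$ and $s''$ as in Proposition~\ref{prop:additive}, so that $h(s)=h(s')+h(s'')$. There are three cases.

If $h(s')=h(s'')=0$, then two terms of the triangle (F3) vanish. Hence so does the third.

If $h(s')$ and $h(s'')$ are both positive, then $M(s)$ is an L-space by (F5).

In the remaining case, say $h(s')>0$ and $h(s'')=0$. Then $M(s)$ is a rational homology sphere, and (F1) and (F3) give an isomorphism of $\Lambda[U]$-modules
\[
\HFp(M(s))\otimes\Lambda\cong\HFp(M(s'))\otimes\Lambda.
\]
The action of $U$ is surjective on the right, and therefore on $\HFp(M(s))$. By (F4), $M(s)$ is an L-space.
\end{proof}

{\bf The proof of Theorem~\ref{thm:flat}.}
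Let $s$ assign $m_e+\ell_e$ to every edge. Repeated use of Proposition~\ref{prop:additive} gives $h(s)=\sum_{S\subset E}h(s_S)$. By Proposition~\ref{prop:corner} this is the number of spanning trees, which is positive. Now apply Proposition~\ref{prop:states}. \hfill$\Box$

\section{The main theorem}\label{sec:main}

{\bf Words as graphs.}
Fix $n\ge0$, and consider the box
\[
Q=[0,g+1]\times[-1,1]\times[0,n+2]\subset S^3
\]
with coordinates $(x,y,z)$. We call $y=-1$ its front face and $z=0$ its bottom face. For $1\le i\le g$, let $\Delta_i$ be a small disk about $(i,0)$ in the $(x,y)$-plane. Removing the columns $\Delta_i\times[0,n+1]$ from $Q$ leaves a ball $X$, so $DX=S^3$.

For $0<z<n+1$, the horizontal slice of $X$ is a rectangle $P$ with $g$ holes. Its double is a surface $\Sigma$ of genus $g$. The part of $DX$ below this surface is a handlebody $V$, in which the double of any properly embedded arc of $P$ bounds a disk. The part above it consists of two balls glued along $g+1$ disks. It is a handlebody $W$, in which the components of $\partial P$ bound disks.

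In this model of the standard splitting, Lickorish's curves are as follows:
\begin{itemize}
\item $b_i$ is $\partial\Delta_i$;
\item $a_i$ is the double of the straight arc from $\Delta_i$ to the front edge of $P$;
\item $c_i$ is the double of the straight arc from $\Delta_i$ to $\Delta_{i+1}$.
\end{itemize}

Now let $f=t_n\cdots t_1$ be a word in the letters $A_i$, $B_i^{-1}$, $C_i$. We associate a graph $\Gamma_f$ to this word. Regard the closure of $S^3\setminus Q$ as the cone on $\partial Q$, with apex $o$. The vertices of $\Gamma_f$ are $o$ and the points
\[
v_{i,j}=(i,0,j-\tfrac12),\qquad 1\le i\le g,\quad 1\le j\le n+1.
\]
An edge that reaches $\partial Q$ is continued to $o$ along the cone.

Start with the spanning tree $T$ formed by the vertical segments from $(i,0,0)$ to $v_{i,n+1}$, subdivided at the vertices. Then assign an edge $e_j$ to each letter $t_j$:
\begin{itemize}
\item if $t_j=B_i^{-1}$, let $e_j$ be the edge of $T$ from $v_{i,j}$ to $v_{i,j+1}$;
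\item if $t_j=C_i$, add the straight edge $e_j$ from $v_{i,j}$ to $v_{i+1,j}$;
\item if $t_j=A_i$, add an edge $e_j$ running from $v_{i,j}$ straight to the front face, and on to $o$.
\end{itemize}
Edges of the last kind will be called \emph{front edges}. Each $v_{i,j}$ meets at most one of them.

\begin{proposition}\label{prop:wordflat}
The graph $\Gamma_f$ is flat.
\end{proposition}

\begin{proof}
A cycle that avoids $o$ lies in the rectangle $Q\cap\{y=0\}$ and bounds a disk there. Push the interior of this disk into $Q\cap\{y>0\}$, which misses $\Gamma_f$.

A cycle through $o$ meets $Q$ in an arc $\gamma$. This arc contains a non-degenerate subarc $\gamma_0=\gamma\cap\{y=0\}$. Each end of $\gamma_0$ either lies on the bottom face or is joined to the front face by a front edge of $\gamma$.

View $\gamma_0$ in the $(x,z)$-rectangle. Choose a family of small pushoffs $\gamma_y$, for $-1\le y\le0$, with the same endpoints as $\gamma_0$. We can arrange that for $y<0$ the interior of $\gamma_y$ misses the boundary of the rectangle and all the points $(i,j-\frac12)$. Placing each $\gamma_y$ at depth $y$ sweeps out an embedded disk in $Q$, which meets $\Gamma_f$ only in $\gamma$.

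The boundary of this disk is the union of $\gamma$ and an arc $\beta\subset\partial Q$, and $\beta$ meets $\Gamma_f$ only at its endpoints. Adding the cone on $\beta$ gives the required disk.
\end{proof}

{\bf The proof of Theorem~\ref{thm:monoid}.}
Apply Section~\ref{sec:flat} to $\Gamma_f$, with neighborhoods chosen so that $X_T=X$. The link component $K_{e_j}\subset DX$ is the curve about which $t_j$ twists. It lies at height $j$ if it is a $b_i$, and at height $j-\frac12$ otherwise. So these curves occur on successive levels, in the order of the word.

Each of them bounds a disk on one side of its level surface. Its surface framing is therefore its Seifert framing. Thus $Y_f$ is obtained by $\pm1$ surgery on the $K_{e_j}$, with one sign for the letters $A_i$ and $C_i$ and the opposite sign for the letters $B_i^{-1}$. The latter are exactly the letters with $e_j\in T$.

Let $s$ assign $m_e+\ell_e$ to the edges $e_1,\dots,e_n$, and $\ell_e$ to the remaining edges, all of which lie in $T$. Comparing with \eqref{eq:signs}, and applying the reflection if the overall sign differs, we see that $Y_f$ is homeomorphic to $M(s)$.

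By Proposition~\ref{prop:additive}, $h(s)\ge h(s_T)=1$. Propositions~\ref{prop:states} and~\ref{prop:wordflat} now show that $M(s)$ is an L-space. This property does not depend on orientation, so $Y_f$ is an L-space. \hfill$\Box$

{\bf Large distance.}
To obtain hyperbolic examples we need to lengthen words without leaving either the monoid or the congruence class. Assume $g\ge2$. Let $\sP_g(N)\subset\sP_g$ be the monoid generated by the $A_i^N$, $B_i^{-N}$ and $C_i^N$.

\begin{proposition}\label{prop:irreducible}
There is an element $\psi\in\sP_g(N)$ all of whose positive powers act irreducibly on $H_1(\Sigma;\bQ)$.
\end{proposition}

\begin{proof}
Choose $K$ divisible by the order of every root of unity of degree at most $4g^2$ over $\bQ$. Let $q$ be a large odd prime not dividing $N$.

We first find an element of $\Sp(2g,\bF_q)$ whose $K$th power is irreducible. On $\bF_{q^{2g}}$ write $\bar u=u^{q^g}$, and choose $\theta\ne0$ with $\bar\theta=-\theta$. The trace of $\theta u\bar v$ down to $\bF_q$ is a symplectic form in $u$ and $v$. It is preserved by multiplication by an element $\zeta$ of order $q^g+1$, because $\zeta\bar\zeta=1$.

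Suppose that $\zeta^K$ lies in a proper subfield $\bF_{q^j}$. If $j$ divides $g$, then $\zeta^K$ equals its own conjugate, so $\zeta^K=\pm1$. Otherwise $j\le2g/3$, and $\zeta^K$ has order less than $q^{2g/3}$. But its order is at least $(q^g+1)/K$, so both cases are impossible for large $q$. Hence multiplication by $\zeta^K$ has irreducible characteristic polynomial over $\bF_q$.

The image of $\sP_g(N)$ in the finite group $\Sp(2g,\bF_q)$ is a submonoid, and hence a subgroup. Each Lickorish twist has order $q$ there, and $q$ is prime to $N$. So this subgroup contains the images of all the Lickorish twists. It is therefore the image of $\Mod(\Sigma)$, which is all of $\Sp(2g,\bF_q)$ \cite{FM}.

Choose $\psi\in\sP_g(N)$ mapping to multiplication by $\zeta$. Then $\psi^K$, and hence $\psi$, acts irreducibly on $H_1(\Sigma;\bQ)$.

The eigenvalues of $\psi$ form one Galois orbit. If some $\psi^k$ acted reducibly, two distinct eigenvalues $\alpha$ and $\beta$ of $\psi$ would therefore satisfy $\alpha^k=\beta^k$. Their ratio would be a root of unity of degree at most $4g^2$. This gives $\alpha^K=\beta^K$, contrary to the irreducibility of $\psi^K$.
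\end{proof}

For a handlebody $H$ with boundary $\Sigma$, let $\sD(H)$ be the set of essential curves that bound disks in $H$. The \emph{distance} of the splitting $V\cup_fW$ is the distance between $f\sD(V)$ and $\sD(W)$ in the curve graph.

We use a theorem of Biringer, Johnson and Minsky \cite{BJM}. If the attracting or repelling lamination of a pseudo-Anosov map lies in the closure of $\sD(H)$ in the space of projective measured laminations, then some power of the map extends over a non-trivial compression body with exterior boundary $\Sigma$.

\begin{proposition}\label{prop:distance}
Let $\psi$ be as in Proposition~\ref{prop:irreducible}. For every $f\in\Mod(\Sigma)$, the distance of $V\cup_{f\psi^k}W$ tends to infinity with $k$.
\end{proposition}

\begin{proof}
No positive power of $\psi$ fixes an essential curve. Indeed, a non-separating curve would give an invariant line in $H_1(\Sigma;\bQ)$, and a separating curve would give a splitting invariant under a further power. So $\psi$ is pseudo-Anosov. Let $\lambda^+$ and $\lambda^-$ be its attracting and repelling laminations.

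Suppose that a power of $\psi$ extends over a non-trivial compression body $Z$. The kernel of $H_1(\Sigma;\bQ)\to H_1(Z;\bQ)$ is invariant and isotropic, so it is zero. The interior boundary of $Z$ then has total genus $g$ and at least two components, each of positive genus. A further power preserves each component. The homology of one component gives a proper non-zero invariant subspace of $H_1(Z;\bQ)\cong H_1(\Sigma;\bQ)$, which is a contradiction. By \cite{BJM}, neither $\lambda^+$ nor $\lambda^-$ lies in the closure of the disk set of any handlebody.

We finish with the limiting argument of Kobayashi and Hempel \cite{Kob,Hem}. Suppose the distance is at most $j$ for infinitely many $k$. For these $k$ there are curves
\[
x_0^k,\dots,x_j^k,\qquad x_0^k\in\psi^k\sD(V),\qquad x_j^k\in f^{-1}\sD(W),
\]
with consecutive curves disjoint or equal. Pass to a subsequence along which each $x_i^k$ converges projectively.

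The closure of $\sD(V)$ misses $\lambda^-$. So the north--south dynamics of $\psi$ gives $x_0^k\to\lambda^+$. The lamination $\lambda^+$ is filling and uniquely ergodic, so it is the only projective measured lamination having zero intersection with $\lambda^+$. By induction $x_i^k\to\lambda^+$ for every $i$. Taking $i=j$ puts $\lambda^+$ in the closure of the disk set $f^{-1}\sD(W)$, a contradiction.
\end{proof}

{\bf The proof of Theorem~\ref{thm:main}.}
Write $Y=Y_f$ with $f\in\Mod(\Sigma)$, and express $f$ as a word in the Lickorish twists and their inverses. Make the substitutions
\[
A_i^{-1}\mapsto A_i^{N-1},\qquad C_i^{-1}\mapsto C_i^{N-1},\qquad B_i\mapsto B_i^{-(N-1)},
\]
and leave the other letters alone. The new word represents an element $f'\in\sP_g$. Each substitution inserts the $\pm N$th power of a twist, so $Y_{f'}$ is $N$-congruent to $Y$.

Take $\psi\in\sP_g(N)$ from Proposition~\ref{prop:irreducible}, and put $Y_k=Y_{f'\psi^k}$. Since $\psi$ is a product of $\pm N$th powers of twists, $Y_k$ is $N$-congruent to $Y$. Since $f'\psi^k\in\sP_g$, it is an L-space by Theorem~\ref{thm:monoid}.

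By Proposition~\ref{prop:distance}, the given splitting of $Y_k$ has distance greater than $2g$ for large $k$. A manifold with a splitting of distance at least $3$ is irreducible, atoroidal and not Seifert fibered \cite{Hem}. By geometrization, $Y_k$ is hyperbolic.

By Scharlemann and Tomova \cite{ST}, a genus $g$ splitting of distance greater than $2g$ is the only splitting of genus at most $g$, up to isotopy. So $Y_k$ has Heegaard genus $g$, and the distance of its splitting is a topological invariant. These distances are unbounded, so there are infinitely many distinct $Y_k$. \hfill$\Box$

\begin{remark}
The same substitutions apply to a manifold $Z$ with torus boundary. Fill $Z$ to a closed manifold $Y_f$, choosing the splitting so that the core of the filling is the curve $b_1$ pushed into $V$. The exterior of this curve in $Y_{f'}$ is $N$-congruent to $Z$. Among its fillings are the L-spaces $Y_{f'B_1^{-k}}$ for $k\ge0$. So every manifold with torus boundary is $N$-congruent to one that is Floer simple in the sense of \cite{RR}.
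\end{remark}

{\bf Random L-spaces.}
Let $w_n$ be a product of $n$ independent letters, each chosen uniformly from the identity and the generators of $\sP_g$. In any finite quotient of $\Mod(\Sigma)$ this random walk is irreducible and aperiodic, so it converges to the uniform distribution.

For a finite group $G$, the number of surjections $\pi_1(Y_f)\to G$ depends only on how $f$ permutes the finitely many conjugacy classes of homomorphisms $\pi_1(\Sigma)\to G$. Hence the finite quotients of $\pi_1(Y_{w_n})$ have the same limiting distribution as in Dunfield and Thurston's model of random genus $g$ manifolds \cite{DT}. Yet every $Y_{w_n}$ is an L-space.

{\bf Closing remarks.}
Every congruence class also contains non-L-spaces: take the connected sum with $1/N$ surgery on the figure-eight knot. So the $N$-congruence class of a manifold never decides whether it is an L-space.

When $Y$ is an integer homology sphere, the L-spaces of Theorem~\ref{thm:main} are $\bZ/N\bZ$-homology spheres with the same finite quotients of exponent dividing $N$ as $Y$. Thus the rigidity that Ozsv\'ath and Szab\'o predict over $\bZ$ disappears completely when the homological hypothesis is imposed only modulo $N$.

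Finally, the L-space conjecture predicts that $\pi_1(Y(\Gamma))$ has no non-trivial left-orderable quotient when $\Gamma$ is flat. Nie has proved non-orderability for alternating surgeries on flat fully augmented chainmail links \cite{Nie}. We have not proved the corresponding statement for general flat graphs.

\end{document}
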